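\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\md}{\mathrm d}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Pf}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title{Hole probabilities and optimal matching of point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching between the lattice and a point process needs an edge longer than $r$ whenever the ball of radius $r$ around a lattice point is empty. We show that for the Ginibre process, and for the Poisson process in dimension $d\ge3$, this is asymptotically the only reason for a long edge. Both are perturbed lattices whose displacement $X$ satisfies $\pr(X>r)\sim\pr(\text{no point in }B(0,r))$, and the matching is a deterministic function of the points. For two Poisson processes the optimal tail is twice the hole probability. For uniform samples on a torus of dimension $d\ge3$, the minimax matching length equals the largest nearest neighbour distance with high probability and has Gumbel fluctuations. On the cube we find the constant in the Shor--Yukich theorem. These results rest on a general construction whose tail is optimal up to a polynomial factor. It gives the tail $e^{-cr^4}$ for the zeros of the Gaussian entire function.
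\end{abstract}

\noindent\textsc{Keywords:} Invariant matching, hole probability, hyperuniformity, Ginibre process, minimax matching, factor.

\smallskip
\noindent\textsc{MSC2020 Classification:} 60G55, 60D05; 49Q22, 05C70, 60F10.

\section{Introduction}

The AKT theorem \cite{AKT} concerns the average edge length in the best pairing of two samples of $n$ uniform points in a cube of volume $n$. Its minimax version asks for the pairing whose \emph{longest} edge is as short as possible. The answer has order $(\ln n)^{3/4}$ in the plane, by Leighton and Shor \cite{LS}, and order $(\ln n)^{1/d}$ for $d\ge3$, by Shor and Yukich \cite{SY}. There is an obvious lower bound: some point of one sample is the centre of a ball of radius of order $(\ln n)^{1/d}$ that misses the other sample. Such \emph{holes} thus account for the order of magnitude when $d\ge3$, and fail to do so when $d=2$.

In infinite volume one looks for a translation-invariant bijection $T$ from $\Z^d$ to a point process $\mu$ of unit intensity. This represents $\mu$ as a perturbed lattice. The displacement $X=|T(0)|$ always satisfies
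\begin{equation}\label{e:trivial}
\pr(X>r)\ \ge\ h(r):=\pr\big(\mu\cap B(0,r)=\emptyset\big).
\end{equation}
For the Poisson process with $d\ge3$, a theorem of Talagrand \cite{Tal} leads to matchings with $\pr(X>r)\le Ch(r)^c$ for some $c>0$, whereas for $d=2$ the mean of $X$ is necessarily infinite \cite{HP,HPPS}.

Lachi\`eze-Rey and Yogeshwaran \cite{LRY} showed that hyperuniformity (HU), meaning that the number variance grows more slowly than the volume, removes this planar anomaly. Under a mild integrability condition, a planar HU process has a matching with $\E X^2<\infty$. The underlying question, formulated in \cite[Section 1.1]{LRY}, is how small the tail of $X$ can be made. For the main HU examples, the Ginibre process and the zeros of the Gaussian entire function (GEF), the only evident constraint is \eqref{e:trivial}, with $h(r)=e^{-\Theta(r^4)}$.

We answer this question for the Ginibre process, and for the Poisson process with $d\ge3$, by constructing a matching with
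\[
\pr(X>r)/h(r)\longrightarrow1\qquad(r\to\infty).
\]
In a finite sample the corresponding statement is that a perfect matching appears as soon as the allowed edge length is large enough for every point to have a neighbour. This gives the limit law of the minimax matching length on the torus. For a wider class of processes, including the GEF zeros, we construct one matching whose tail is at most $Cr^d$ times that of any other.

\medskip
\noindent\textbf{Plan of the paper:} Section \ref{s:prelim} fixes the terminology. Section \ref{s:main} contains the results, the ideas of the proofs and a comparison with earlier work, followed by finite samples (Section \ref{s:finite}) and examples (Section \ref{s:examples}). The main theorems are proved in Section \ref{s:proofs}.

\subsection{Preliminaries}\label{s:prelim}

Throughout, $d\ge2$. Balls are closed and $\kappa$ is the volume of the unit ball. For $S\subset\R^d$ we write $|S|$ for its volume, $\#S$ for its cardinality and $S^r$ for its closed $r$-neighbourhood. Point processes are simple, have unit intensity, and have a law invariant under $\Z^d$. We identify them with their supports and write $\mu(g)=\sum_{p\in\mu}g(p)$. A process is \emph{aperiodic} if a.s.\ $\mu+z\ne\mu$ for all $z\in\Z^d\setminus\{0\}$.

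An \emph{invariant matching} is a random bijection $T:\nu\to\mu$ such that the law of $(\nu,\mu,T)$ is invariant under $\Z^d$. Its \emph{typical distance} $X$ is defined by
\[
\pr(X>r)=\E\,\#\{x\in\nu\cap[0,1)^d:\ |T(x)-x|>r\}.
\]
For $\nu=\Z^d$ this is $X=|T(0)|$. By invariance (the mass transport principle), one may equally count the long pairs by their endpoint in $\mu$. The matching is a \emph{factor} if it is a measurable function of $(\nu,\mu)$ commuting with translations by $\Z^d$. We refer to $\nu$ and $\mu$ as the two colours.

Our general hypothesis is a concentration bound for smooth linear statistics.

\medskip
\noindent\textbf{Condition $(\mathrm C_\alpha)$.} There are $c,C,s_0>0$ such that for all $s\ge s_0$, $\delta\in[s^{-3/2},1]$ and $q\in\mathbb N$, and all $g$ with $\|g\|_{C^2}\le1$ supported in a union of $q$ balls of radius $3$,
\[
\pr\Big(\Big|s^{-d}\mu\big(g(\cdot/s)\big)-\int g\Big|>\delta q\Big)\le C\exp(-c\,\delta^2q\,s^\alpha).
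\]
The Poisson process has $\alpha=d$, and we shall need $\alpha>2$. In the plane this is therefore a large deviation form of hyperuniformity, while for $d\ge3$ no hyperuniformity is required.

An \emph{$r$-obstruction} is a finite set $S$ of points of one colour such that $S^r$ contains fewer than $\#S$ points of the other colour. Every matching has an edge longer than $r$ at some point of $S$. An obstruction with one point is the centre of a hole. We put
\[
\Ob_j(r,K):=\{B(0,Kr)\text{ contains an $r$-obstruction with more than $j$ points}\}.
\]

\begin{example}\label{ex:BM}
Call a count $Z$ \emph{sub-Poissonian with mean $v$} if $\E e^{\lambda Z}\le\exp(v(e^\lambda-1))$ for all real $\lambda$. Poisson, binomial and deterministic counts are of this kind. For independent such counts with means $v_1\le v_2$, Markov's inequality with $e^{2\lambda}=v_2/v_1$ gives
\begin{equation}\label{e:hell}
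\pr(Z_1\ge Z_2)\le\exp\big(-(\sqrt{v_2}-\sqrt{v_1})^2\big).
\end{equation}
An obstruction filling a compact set $U$ corresponds to $v_1=|U|$ and $v_2=|U^r|$. By the Brunn--Minkowski inequality,
\begin{equation}\label{e:BM}
\sqrt{|U^r|}-\sqrt{|U|}\ \ge\ \big(|U|^{1/d}+\kappa^{1/d}r\big)^{d/2}-|U|^{1/2}.
\end{equation}
The right side equals $\sqrt{\kappa r^d}$ when $|U|=0$, which is the case of a hole. It is strictly increasing in $|U|$ for $d\ge3$ and constant for $d=2$. This is one way to see the role of the dimension.
\end{example}

\section{Main results}\label{s:main}

We begin with matchings to the lattice. The Ginibre process is the determinantal process on $\mathbb C$ with kernel $\exp(\pi z\bar w-\frac\pi2|z|^2-\frac\pi2|w|^2)$.

\begin{theorem}\label{t:exact}
Let $\mu$ be the Ginibre process ($d=2$, $\alpha=4$) or the Poisson process in dimension $d\ge3$ ($\alpha=d$). There is a factor matching from $\Z^d$ to $\mu$ such that
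\[
h(r)\le\pr(X>r)\le\big(1+Ce^{-cr^{\alpha-1}}\big)h(r),\qquad r\ge0.
\]
\end{theorem}

Thus a lattice point with a very distant partner is, with overwhelming conditional probability, matched to its nearest point of $\mu$. When both colours are random, each of them has holes.

\begin{theorem}\label{t:two}
Let $\nu,\mu$ be independent Poisson processes in dimension $d\ge3$. There is a factor matching between them with
\[
\pr(X>r)\le\big(2+Cr^{-d(d-2)}\big)e^{-\kappa r^d},\qquad r\ge1.
\]
Every invariant matching satisfies $\limsup_{r\to\infty}e^{\kappa r^d}\pr(X>r)\ge2$.
\end{theorem}

Placing the origin at an independent uniform point of $[0,1)^d$ makes this matching invariant under all of $\R^d$, with the same typical distance. The construction behind both theorems applies much more widely.

\begin{theorem}\label{t:general}
Let $\mu$ be aperiodic and satisfy $(\mathrm C_\alpha)$ with $\alpha>2$, and let $m>0$. There are a factor matching from $\Z^d$ to $\mu$ and constants $c,C>0$ such that, for all $r\ge1$:
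\begin{enumerate}
\item $\pr(X>r)\le Ce^{-cr^\alpha}$;
\item if $X'$ is the typical distance of any invariant matching from $\Z^d$ to $\mu$, then
\[
\pr(X>r)\le Cr^d\,\pr(X'>r)+Ce^{-mr^\alpha}.
\]
\end{enumerate}
If $h(r)\ge e^{-mr^\alpha}$ for large $r$, the last term can be omitted.
\end{theorem}

\paragraph{Proof ideas.}
Condition $(\mathrm C_\alpha)$ gives a flow from $\mu$ to the lattice, and from it a coarse matching with tail $e^{-cr^\alpha}$. The constant $c$ is poor, but the long edges of this matching are confined to a few small regions. We surround those regions by finite islands and rematch each island optimally. The key step is that \emph{nothing is lost at the boundary of an island}: if the island needs an edge longer than $r$, then it contains an $r$-obstruction of the whole configuration, with the same $r$ and with diameter $O(r)$. It then remains to show that obstructions with several points are much rarer than holes. This is an isoperimetric problem. It is solved by \eqref{e:BM} for the Poisson process, and by the test function $(r^2-\dist(\cdot,S)^2)_+$ for the Ginibre process.

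\paragraph{Comparison with literature.}
For the Poisson process with $d\ge3$, tails of the form $Ce^{-cr^d}$ were obtained with extra randomness in \cite{HP,HPPS}, for a factor allocation in \cite{MT}, and for a factor matching of two Poisson processes in \cite{Tim}. The last two constructions commute with all translations of $\R^d$, while ours commute with those of $\Z^d$. Elboim, Spinka and Yakir \cite{ESY} took the hole probability as the benchmark for independently perturbed lattices and reached $h(r)^c$. They asked whether a factor can do the same, and Theorem \ref{t:general} answers this for Gaussian perturbations. See \cite{SpY} for non-amenable graphs. All these Euclidean results leave an unspecified constant in the exponent.

For general HU processes, including the Ginibre process, \cite{LRY,HL,BDG} give moment bounds. For the GEF zeros, Sodin and Tsirelson \cite{ST} proved a sub-Gaussian tail, and the bound $\exp(-cr^4/\ln r)$ is recorded in \cite{NS}.

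Several ingredients are borrowed. Building a flow scale by scale, rounding it, and turning it into a bijection by means of tiles is the scheme of Marks and Unger \cite{MU}. Tiles of slowly varying random size appear in \cite{ST,ESY}. Treating obstructions of small and large size separately is familiar from random geometric graphs \cite{Pen}. For the Ginibre process we rely on a sharp inequality of Berman \cite{Ber1,Ber2}. The lossless reduction of Section \ref{s:repair} and the estimates of Section \ref{s:obst} are, to our knowledge, new.

\subsection{Minimax matching of large samples}\label{s:finite}

Let $L=n^{1/d}$ and let $Y_1,\dots,Y_n$ be independent uniform points of $[0,L]^d$. In the \emph{two-sample model}, $X_1,\dots,X_n$ is an independent copy of this sample. In the \emph{grid model}, $L$ is an integer and the $X_i$ are the centres of the $n$ unit cells. For the Euclidean or the toric distance, set
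\[
M_n=\min_\sigma\max_i\dist(X_i,Y_{\sigma(i)}),
\]
the minimum being over permutations. Let $R_n\le M_n$ be the largest distance from a point of either sample to the nearest point of the other.

\begin{theorem}\label{t:finite}
Let $d\ge3$.
\begin{enumerate}
\item For the toric distance, $\pr(M_n=R_n)\to1$ in both models, and
\[
\pr\big(\kappa M_n^d-\ln n\le x\big)\longrightarrow\exp(-ae^{-x}),\qquad x\in\R,
\]
where $a=1$ in the grid model and $a=2$ in the two-sample model.
\item For the Euclidean distance on the cube, $\kappa M_n^d/\ln n\to2^{d-1}/d$ in probability in both models.
\end{enumerate}
\end{theorem}

Item (2) identifies the constant in the theorem of \cite{SY}. Item (1) is the geometric analogue of the Erd\H{o}s--R\'enyi theorem on perfect matchings in random bipartite graphs \cite{ER}. Both fail for $d=2$ by \cite{LS}; see \cite{COPW} for recent work on that case.

\subsection{Examples}\label{s:examples}

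In each example below, a.s.\ no two points differ by an integer vector, so the process is aperiodic. For the Poisson process, $(\mathrm C_d)$ is Bernstein's inequality.

\subsubsection{The Ginibre process}

Let $(p_1,\dots,p_n)$ have density proportional to $\prod_{i<j}|p_i-p_j|^2$ on the unit sphere of $\R^3$. Berman \cite{Ber1,Ber2} proved that every Lipschitz function $u$ with mean zero satisfies
\[
\ln\E\,e^{u(p_1)+\dots+u(p_n)}\le\frac n{n+1}\cdot\frac1{8\pi}\int|\nabla u|^2 .
\]
After stereographic projection and dilation by $\sqrt{n/\pi}$, the kernel of this determinantal process \cite{HKPV} converges locally uniformly to the Ginibre kernel. The Dirichlet integral is conformally invariant. Fatou's lemma therefore gives, for the Ginibre process and every compactly supported Lipschitz $g$,
\begin{equation}\label{e:subG}
\E\exp\Big(\mu(g)-\int g\Big)\le\exp\Big(\frac1{8\pi}\int|\nabla g|^2\Big).
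\end{equation}
This implies $(\mathrm C_4)$.

By Kostlan's theorem \cite[Section 4.7]{HKPV}, $h(r)=\prod_{k\ge0}\pr(Z\le k)$, where $Z$ is Poisson with mean $v=\pi r^2$. The factors with $k>v$ have product at least $e^{-Cv}$. Bound each other factor below by $\pr(Z=k)$. Stirling's formula then gives, for large $r$,
\begin{equation}\label{e:ginhole}
h(r)\ge\exp\big(-\tfrac14\pi^2r^4-Cr^2\ln r\big).
\end{equation}

\subsubsection{GEF zeros and Gaussian perturbed lattices}

Let $F(z)=e^{-\pi|z|^2/2}\sum_k\xi_k(\sqrt\pi z)^k/\sqrt{k!}$, with independent standard complex Gaussians $\xi_k$. Its zeros satisfy $\mu(g)-\int g=\frac1{2\pi}\int\Delta g\,\ln|F|$. The covariance of $F$ has modulus $e^{-\pi|z-w|^2/2}$, so on any translate of $2\Z^2$ its spectrum lies in $[\frac12,\frac32]$. The values at $k$ points $z_i$ of such a translate therefore have joint density at most $(2/\pi)^ke^{-2|w|^2/3}$, whence $\E\exp\sum_i\big|\ln|F(z_i)|\big|\le C^k$. Averaging over the translate with Jensen's inequality, we get
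\[
\E\exp\Big(\frac14\int_U\big|\ln|F|\big|\Big)\le e^{Cqs^2}
\]
for a union $U$ of $q$ balls of radius $3s$. The probability in $(\mathrm C_4)$ is thus at most $\exp(-c\delta qs^4+Cqs^2)$, and the condition holds.

Next let $\mu=\{z+\xi_z:z\in\Z^d\}$ with independent $\xi_z\sim\mathcal N(0,\sigma^2I)$. If $\|D^2G\|\le1/(2\sigma^2)$, then $G(x)\le G(y)+\sigma^2|\nabla G(y)|^2+|x-y|^2/(2\sigma^2)$. The dual form of the Gaussian transport inequality \cite{BG} gives
\[
\ln\E e^{G(\xi_0)}\le\E G(\xi_0)+\sigma^2\E|\nabla G(\xi_0)|^2 .
\]
The intensity of $\mu$ is $1+\Delta u$ for a bounded periodic $u$. Hence, for $g$ as in $(\mathrm C_\alpha)$ and $|\lambda|\le cs^2$,
\[
\ln\E e^{\lambda\mu(g(\cdot/s))}\le\lambda s^d\!\int g+C(|\lambda|+\lambda^2)qs^{d-2}.
\]
Taking $\lambda=\pm c\delta s^2$ proves $(\mathrm C_{d+2})$.

In both examples $\ln h(r)\asymp-r^{d+2}$ \cite{Nis,ESY}. Theorem \ref{t:general} gives the following.

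\begin{corollary}
The GEF zeros ($d=2$) and the Gaussian perturbed lattices ($d\ge2$) admit factor matchings to $\Z^d$ with $\ln\pr(X>r)\asymp-r^{d+2}$. For $r\ge1$, no invariant matching has a tail smaller by more than a factor $Cr^d$.
\end{corollary}

We have not proved that the optimal tail is equivalent to $h(r)$ in these two examples.

\section{Proof of main theorems}\label{s:proofs}

Section \ref{s:coarse} builds the coarse matching and Section \ref{s:repair} improves it. Section \ref{s:obst} estimates the probability of obstructions. The theorems are deduced in Sections \ref{s:pfinite} and \ref{s:pmain}. The meaning of ``$r$ large'' may depend on all parameters fixed beforehand.

\subsection{A coarse matching with sparse long edges}\label{s:coarse}

A flow on a graph is an antisymmetric real function on its oriented edges. We use the following rounding theorem \cite[Section 5]{MU}.

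\begin{theorem}[Marks--Unger]\label{t:MU}
Let $\Z^d$, $d\ge2$, act freely by Borel maps on a standard Borel space, and join $\omega$ to $z\cdot\omega$ when $|z|_\infty=1$. If a Borel flow $\varphi$ has an integer net outflow at every vertex, there is an integer-valued Borel flow $\psi$ with the same outflows and $|\psi-\varphi|\le3^d$.
\end{theorem}

We apply it to the space of aperiodic configurations to obtain factors. For a single configuration, periodic or not, we apply it to $\Z^d$ acting on itself.

Fix $\gamma\in(0,\frac12)$ with $\gamma':=\alpha-2-2\gamma>0$. Let $\eta$ be a smooth even probability density supported in $B(0,\frac12)$ and positive on $B(0,\frac14)$. Put
\[
\eta_s=s^{-d}\eta(\cdot/s),\qquad k(x)=\int_1^2x\,\eta_u(x)\frac{\md u}u,\qquad k_s=s^{1-d}k(\cdot/s).
\]
Then $k_s$ is supported in $B(0,s)$, has integral zero, and $\dv k_s=\eta_s-\eta_{2s}$. The letter $s$ now ranges over powers of $2$. Define
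\begin{align*}
\Delta_s(x)&=\max\big(|\eta_s*\mu(x)-1|,\ s^{-1}|k_s*\mu(x)|_\infty\big),\\
\beta(x)&=\inf\{r\ge1:\ \Delta_s(x)\le(r/s)^{1+\gamma}\text{ for all }s\ge r\},\\
b(x)&=\sup_y\big(2\beta(y)-\theta|x-y|\big),
\end{align*}
where $\theta\in(0,\frac12)$ is chosen in the next proof. When finite, $b$ is $\theta$-Lipschitz and at least $2$, and
\begin{equation}\label{e:b}
\Delta_s(x)\le(b(x)/s)^{1+\gamma}\ \text{ for }s\ge b(x),\qquad \mu\big(B(x,2b(x))\big)\le Cb(x)^d .
\end{equation}
The second bound follows from the first with $s\in[8b(x),16b(x))$.

\begin{proposition}\label{p:coarse}
There are $\theta$ and $C_0\ge\sqrt d$ such that every configuration with finite $b$ can be enumerated as $(y_z)_{z\in\Z^d}$ with $|y_z-z|\le C_0b(z)$. On aperiodic configurations the enumeration can be chosen as a factor.
\end{proposition}

\begin{proof}
\underline{First step: an integer flow.} For $p\in\mu$ let $s(p)$ be the power of $2$ in $[b(p),2b(p))$. Set
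\[
f=\sum_{p\in\mu}\eta_{s(p)}(\cdot-p),\qquad E(x)=\sum_s\ \sum_{p\in\mu:\,b(p)\le s}k_s(x-p).
\]
Since $b$ is $\frac12$-Lipschitz, the inner sum vanishes for $s<b(x)/2$ and equals $k_s*\mu(x)$ for $s\ge2b(x)$. By \eqref{e:b} it is at most $Cb(x)(b(x)/s)^\gamma$ in the latter range, and at most $Cb(x)$ at the two remaining scales. So the series converges locally uniformly and $|E|\le Cb$. Its divergence telescopes and $\eta_s*\mu\to1$, so $\dv E=f-1$.

Let $\square_z=z+[-\frac12,\frac12)^d$. Define a flow $\varphi$ on $\Z^d$ as the sum of two parts. First, every $p\in\mu\cap\square_{z'}$ sends the amount $\int_{\square_z}\eta_{s(p)}(\cdot-p)$ from $z'$ to each $z$, along the path that adjusts the coordinates one after another. Second, we add the flux of $E$ through the faces of the cells. The net outflow at $z$ is $\mu(\square_z)-1$. Let $\psi$ be the integer flow given by Theorem \ref{t:MU}.

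\underline{Second step: tiles.} Let $H$ be large and $\theta=1/(100H)$. The constants $c,C$ below do not depend on $H$. Choose a maximal subset of $\Z^d$ whose distinct elements satisfy $|u-u'|>H\min(b(u),b(u'))$. It can be chosen as a factor, because a locally finite Borel graph has a Borel maximal independent set \cite{KST}. Its Voronoi cells $Q_u$, with ties broken lexicographically, are convex. They satisfy
\[
B(u,Hb(u)/4)\subset Q_u\subset B(u,2Hb(u)),
\]
and $b/b(u)\in[0.9,1.1]$ on $B(u,10Hb(u))$.

At most $C(Hb(u))^{d-1}$ edges leave $Q_u$. On each of them, the flux of $E$ and the rounding contribute at most $Cb(u)$ to $|\psi|$. By convexity, a path from the first part of $\varphi$ uses at most $2d$ of these edges. It uses none unless $p$ is within $Cb(u)$ of $\partial Q_u$, and by \eqref{e:b} there are at most $CH^{d-1}b(u)^d$ such $p$. The sum of $|\psi|$ over the edges leaving $Q_u$ is therefore at most $CH^{d-1}b(u)^d$. Since $\#(Q_u\cap\Z^d)\ge cH^db(u)^d$, we may fix $H$ so that this sum is less than $\#(Q_u\cap\Z^d)$.

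For every unit of $\psi$ entering a tile, let that tile hand one of its own lattice points to the tile from which the unit comes. It has enough of them to do so. Afterwards $Q_u$ holds exactly $\sum_{z\in Q_u\cap\Z^d}\mu(\square_z)$ lattice points, and we match them to the points of $\mu$ in these cells. All choices are made in lexicographic order. Each lattice point is matched within its own tile or an adjacent one, which gives the bound.
\end{proof}

The point of the next lemma is that $c$ and $N$ do not depend on $K$.

\begin{lemma}\label{l:sparse}
Assume $(\mathrm C_\alpha)$ with $\alpha>2$, and let $\ell=C_0b$.
\begin{enumerate}
\item There is $c>0$ such that for every $K$ and all large $r$,
\[
\pr\big(\ell(x)>r+|x|/K\text{ for some }x\big)\le e^{-cr^\alpha}.
\]
\item For every $m$ there is $N$ such that for every $K$ and all large $r$, with probability at least $1-e^{-mr^\alpha}$, the set $\{x\in B(0,Kr):\ell(x)>r\}$ can be covered by $N$ balls of radius $r$.
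\end{enumerate}
The same holds for the maximum of two such functions $\ell$.
\end{lemma}

\begin{proof}
Both statements are stable under maxima and under multiplication of $\ell$ by a constant, so we work with $b$. We may also take $K$ as large as we like.

Let $g_0,\dots,g_{d+1}$ consist of $\eta$, the components of $k$, and a smooth non-negative function equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. For $s\ge r$ put $\delta=(r/s)^{1+\gamma}$. Let $w$ range over the grid $c_1\delta s\Z^d$, with $c_1$ a small constant. Call $(s,w)$ \emph{$r$-bad} if for some $i$
\[
\Big|s^{-d}\mu\big(g_i((w-\cdot)/s)\big)-\int g_i\Big|>\delta/2 .
\]
If $(s,w)$ is not bad, then $\Delta_s(w)\le\delta/2$ and $\mu(B(w,2s))\le Cs^d$, so that $\Delta_s$ is $C/s$-Lipschitz on $B(w,s)$. Consequently, for small $c_1$,
\begin{equation}\label{e:witness}
\beta(y)>r\ \Longrightarrow\ \text{there is an $r$-bad pair $(s,w)$ with }|w-y|\le s .
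\end{equation}
Consider $q$ given pairs with the same $s$ and with centres more than $6s$ apart. Apply $(\mathrm C_\alpha)$ to the signed sums of translates of the $g_i$, which is allowed since $\delta\ge rs^{-3/2}$. The probability that all $q$ pairs are bad is at most
\begin{equation}\label{e:qbad}
C^q\exp\big(-cq\,r^\alpha(s/r)^{\gamma'}\big).
\end{equation}
A union bound with $q=1$ gives, for $A\ge1$,
\begin{equation}\label{e:far}
\pr\big(\text{some $r$-bad pair has }s\ge Ar,\ |w|\le Ks\big)\le CK^d\exp(-cA^{\gamma'}r^\alpha).
\end{equation}

(1) Let $K\ge1/\theta$. If $b(x)>r+|x|/K$, then $2\beta(y)>r+|y|/K$ for some $y$. So for some $r'\in\{r/2,r,2r,\dots\}$ we have $\beta(y)>r'$ and $|y|\le4Kr'$. Use \eqref{e:witness} and sum \eqref{e:far} over $r'$, with $A=1$ and $5K$ in place of $K$.

(2) By (1) and \eqref{e:far} there is $A=A(m)\ge1$ such that, outside probability $e^{-2mr^\alpha}$, we have $b(y)\le Ar+|y|/K$ for all $y$, and no $r$-bad pair has $s\ge Ar$ and $|w|\le3Ks$. Take $K\ge2A/\theta$. Let $x\in B(0,Kr)$ satisfy $b(x)>2r$. For some $y$,
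\[
2r+\theta|x-y|<2\beta(y)\le Ar+r+\tfrac12\theta|x-y| .
\]
Hence $\beta(y)>r$ and $|x-y|\le2Ar/\theta$. By \eqref{e:witness}, $x$ is within $3Ar/\theta$ of the centre of an $r$-bad pair with $s<Ar$ and $|w|\le3Ks$.

The number of candidate pairs is bounded independently of $r$. Choose $q=q(m)$ large in \eqref{e:qbad}. Outside probability $e^{-2mr^\alpha}$, the bad centres at each scale $s\in[r,Ar)$ are then covered by $q$ balls of radius $6s$. The points $x$ are thus covered by a number of balls of radius $r$ that depends only on $A$ and $q$.
\end{proof}

\subsection{From local obstructions to a global matching}\label{s:repair}

Let $\nu=\{x_z\}$ and $\mu=\{y_z\}$ be configurations enumerated by $\Z^d$. Let $\ell:\R^d\to[1,\infty)$ satisfy
\[
|x_z-z|\le\ell(z),\qquad|y_z-z|\le\ell(z).
\]
To deal with the smallest obstructions, we allow certain edges whatever their length. A \emph{preference of order $j$} gives each point $p$ a set $\Pf(p)$, chosen among its two nearest points of the other colour, such that $\#\bigcup_{p\in S}\Pf(p)\ge\#S$ for all one-coloured $S$ with $\#S\le j$. A pair is \emph{preferred} if one of its points belongs to the set $\Pf$ of the other. We use three rules, with lexicographic tie-breaking:
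\begin{itemize}
\item $j=0$: $\Pf(p)$ is empty.
\item $j=1$: $\Pf(p)$ consists of the nearest point.
\item $j=2$: let $d_2(p)$ be the distance to the second nearest point. Then $\Pf(p)$ contains the nearest point. It also contains the second nearest if some other point $p'$ of the colour of $p$ has the same nearest point and $d_2(p')\ge d_2(p)$.
\end{itemize}

\begin{proposition}\label{p:repair}
Let $A,N\ge1$. There is $K=K(d,N)$ with the following property. Suppose that $t(x):=\sup_y(\ell(y)-|x-y|/K)$ is finite. Then there is a bijection $T:\nu\to\mu$, obtained from the data by a measurable rule commuting with $\Z^d$, such that if the pair $(x_0,T(x_0))$ is not preferred:
\begin{enumerate}
\item its length is at most $3t(0)$;
\item $\Ob_j(r,KA)$ holds for every $r\ge r_0(d)$ that is smaller than this length and satisfies
\begin{equation}\label{e:G}
\begin{gathered}
t(0)\le Ar,\quad\text{and}\\
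\{y\in B(0,KAr):\ell(y)>r/(40A)\}\text{ is covered by $N$ balls of radius }r/4 .
\end{gathered}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N_1=C_dN$ with $C_d$ a large dimensional constant, $M=30N_1$ and $K=100NM$. The function $t\ge\ell$ is $1/K$-Lipschitz.

\underline{First step: finite islands.} Call $z\in\Z^d$ \emph{active} if $\ell(z)>t(z)/(5A)$. Call it a \emph{seed} if it is active and the active sites of $B(z,Kt(z)/2)$ can be covered by $N$ balls of radius $t(z)$. The \emph{islands} are the connected components of the union of the balls $B(z,Mt(z))$ over all seeds $z$.

The island of a seed $z$ lies in $B(z,Kt(z)/10)$. Indeed, follow a chain of seeds with intersecting balls, starting from $z$. While it is in $B(z,Kt(z)/2)$, its steps are at most $5Mt(z)$ and it stays in $N$ balls of radius $t(z)$. So it remains within distance $N(5M+2)t(z)$ of $z$, and in particular never leaves $B(z,Kt(z)/2)$. Adding the radii of the balls gives at most $9NMt(z)$.

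For each island $I$, with set of sites $D=I\cap\Z^d$, match $\{x_z\}_{z\in D}$ to $\{y_z\}_{z\in D}$ so that the longest non-preferred pair is as short as possible. Take the lexicographically first solution. Outside the islands put $T(x_z)=y_z$. On the island of a seed $z$ we have $t/t(z)\in[0.9,1.1]$. Comparison with the identity matching therefore proves (1). We also see that an island containing $0$ lies in $B(0,Kt(0)/4)$.

\underline{Second step: a violation of Hall's condition in an island.} Let $r$ be as in (2) and write $\tau=t(0)$, so that $r/3\le\tau\le Ar$. For a site $z\in B(0,K\tau/4)$ we have $t(z)\in[\frac34\tau,\frac54\tau]$, and in particular $t(z)\ge r/4$. If $z$ is not active, then
\begin{equation}\label{e:inactive}
\ell(z)\le r/4 .
\end{equation}
If $z$ is active, it is a seed. This follows from \eqref{e:G}, because the active sites of $B(z,Kt(z)/2)$ lie in $B(0,KAr)$ and have $\ell>t(z)/(10A)\ge r/(40A)$.

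If $0$ were in no island, it would not be active and its pair would have length at most $r/2$. So $0$ lies in an island $I$, whose sites $D$ admit no perfect matching by pairs that are preferred or of length at most $r$. By Hall's theorem there are $P,Q\subset D$ with $\#P+\#Q>\#D$ such that
\begin{equation}\label{e:PQ}
\text{for $z\in P$ and $z'\in Q$, the pair $(x_z,y_{z'})$ is longer than $r$ and not preferred.}
\end{equation}
The function $w=\mathbf 1_P+\mathbf 1_Q-1$ has positive sum over $D$. By \eqref{e:inactive} and \eqref{e:PQ}, it equals $1$ only at active sites.

\underline{Third step: a ball with a clean boundary layer.} By \eqref{e:G}, the active sites of $D$ are covered by $N$ balls of radius $r/4$. There are thus at most $CNr^d$ of them, and fewer sites still have $w=-1$. Call $x\in\R^d$ \emph{vacant} if $B(x,r/10)$ is contained in $I$ and misses $P\cup Q$. Such a ball contains at least $cr^d$ sites with $w=-1$, so an $r/4$-separated set of vacant points has at most $CN$ elements. The active sites of $D$ and the vacant points are therefore covered by $N_1$ balls of radius $r/4$.

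Enlarge these balls to radius $10\tau$. As long as two balls intersect, replace them by a ball that contains both and whose radius is the sum of theirs. We obtain disjoint balls of total radius at most $10N_1\tau$. Every active site of $D$ and every vacant point lies in one of them, at distance at least $9\tau$ from its boundary. Outside these balls $w\le0$, so one of them, $W$, satisfies
\begin{equation}\label{e:W}
\#(P\cap W)+\#(Q\cap W)>\#(D\cap W).
\end{equation}
In particular $W$ contains a seed of $I$. By the choice of $M$, $W^\tau\subset I$.

The layer $\Sigma=\{x\in W:\dist(x,\partial W)\le7\tau\}$ contains no vacant point, so it is covered by the closed sets $P^{r/10}$ and $Q^{r/10}$. These do not meet inside $\Sigma$. Indeed, the sites within $r/10$ of $\Sigma$ are not active, and non-active sites of $P$ and of $Q$ are more than $r/2$ apart by \eqref{e:inactive} and \eqref{e:PQ}. Since $d\ge2$, $\Sigma$ is connected, so it misses $P$ or $Q$. By symmetry between the colours, assume that it misses $P$.

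\underline{Fourth step: the obstruction.} Let $S=\{x_z:z\in P\cap W\}$ and take $z\in P\cap W$. Both $y_z$ and $y_{z+e_1}$ are within $4\tau$ of $x_z$, and $r\le3\tau$. So if $y_{z'}$ belongs to $\Pf(x_z)$ or to $B(x_z,r)$, then $|x_z-y_{z'}|\le4\tau$. It follows that
\[
|z-z'|\le\ell(z)+4\tau+\ell(z')\le6.5\,\tau+|z-z'|/K ,
\]
and hence $|z-z'|\le7\tau$. As $z\notin\Sigma$, we get $z'\in W\subset I$. By \eqref{e:PQ}, $z'\notin Q$. Now \eqref{e:W} gives
\[
\#\Big((\mu\cap S^r)\cup\bigcup_{p\in S}\Pf(p)\Big)\le\#(D\cap W)-\#(Q\cap W)<\#S .
\]
Thus $S$ is an $r$-obstruction of the whole configuration, and $\#S>j$. It lies in $B(0,KAr)$.
\end{proof}

\begin{corollary}\label{c:reduction}
Let $\mu$ be aperiodic and satisfy $(\mathrm C_\alpha)$ with $\alpha>2$. Let $\nu$ be $\Z^d$ or an independent process of the same kind. For $j\in\{0,1,2\}$ and $m>0$, there are $K'$ and a factor matching such that, for large $r$, the intensity of its non-preferred pairs longer than $r$ is at most
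\[
\min\Big(e^{-cr^\alpha},\ \pr\big(\Ob_j(r,K')\big)+e^{-mr^\alpha}\Big).
\]
\end{corollary}

\begin{proof}
Enumerate the processes by Proposition \ref{p:coarse}, with $x_z=z$ if $\nu=\Z^d$, and take $\ell$ as in Lemma \ref{l:sparse}. By the mass transport principle, the intensity in question is the probability that the pair of $x_0$ is non-preferred and longer than $r$. Choose $A$ by Lemma \ref{l:sparse}(1), and then $N$ by Lemma \ref{l:sparse}(2) at level $r/(40A)$. This can be done so that, for every $K$, \eqref{e:G} fails with probability at most $e^{-mr^\alpha}$ when $r$ is large. Now apply Proposition \ref{p:repair}. Its two items give the two bounds.
\end{proof}

\subsection{Holes are the most likely obstructions}\label{s:obst}

In this section $K\ge1$ is fixed, and constants may depend on it.

\begin{lemma}\label{l:poisson}
Let $\mu$ be a Poisson process, $d\ge3$, and let $r$ be large.
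\begin{enumerate}
\item If $\nu$ is a translate of $\Z^d$, then $\pr(\Ob_1(r,K))\le e^{-\kappa r^d-cr^{d-1}}$.
\item If $\nu$ is an independent Poisson process, then $\pr(\Ob_j(r,K))\le Cr^{d-jd(d-2)}e^{-\kappa r^d}$ for $j=1,2$.
\end{enumerate}
The same bounds hold when the Poisson processes are replaced by samples of $n$ uniform points in a torus of side $n^{1/d}>2(K+1)r$.
\end{lemma}

\begin{proof}
We use only that the colours are independent, that counts are sub-Poissonian, and that the correlation functions of a random colour are at most $1$. Let $\delta>0$ be a small constant.

\underline{Obstructions with $2\le k\le\delta r^d$ points.} The other colour cannot be the lattice, which has more than $\delta r^d$ points in every ball of radius $r$. So suppose that $S\subset\nu\cap B(0,Kr)$. Considering two points of $S$ at maximal distance gives
\begin{equation}\label{e:twoballs}
\kappa r^d+cr^{d-1}\diam S\le|S^r|\le Cr^d .
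\end{equation}
By Chernoff's bound,
\[
\pr\big(\mu(S^r)\le k-1\big)\le e^{-|S^r|}\Big(\frac{e|S^r|}{k-1}\Big)^{k-1}\le e^{-\kappa r^d-cr^{d-1}\diam S}\,(Cr^d/k)^{k-1}.
\]
In case (1) there are at most $(Cr^d/k)^k$ sets $S$, and each has $\diam S\ge ck^{1/d}$. The gain $r^{d-1}k^{1/d}=k(r^d/k)^{1-1/d}$ dominates $k\ln(Cr^d/k)$ if $\delta$ is small. So the sum over $S$ and $k$ is at most $e^{-\kappa r^d-cr^{d-1}}$.

In case (2) we use
\[
\int_{(\R^d)^{k-1}}e^{-cr^{d-1}\max_i|u_i|}\,\md u=\frac{\kappa^{k-1}\,(d(k-1))!}{(cr^{d-1})^{d(k-1)}}\le\big(Ck^dr^{-d(d-1)}\big)^{k-1}.
\]
Integrating over the first point and dividing by $k!$, we find that the expected number of obstructions with $k$ points is at most
\begin{equation}\label{e:ksets}
Cr^d\,e^{-\kappa r^d}\,\big(C(k/r^d)^{d-2}\big)^{k-1}.
\end{equation}
If $C\delta^{d-2}\le\frac12$, the sum over $j<k\le\delta r^d$ has the stated order.

\underline{Obstructions with more than $\delta r^d$ points.} Here $S$ may have either colour. Let $U$ be the union of the cubes of the grid $\varepsilon r\Z^d$ that meet $S$. Put $V=U^{r'}$ with $r'=(1-\varepsilon\sqrt d)r$, so that $V\subset S^r$. Let $Z_1$ be the number of points of the colour of $S$ in $U$, and $Z_2$ the number of points of the other colour in $V$. Then $Z_1>\max(Z_2,\delta r^d)$.

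For fixed $\varepsilon$ there are finitely many possibilities for $r^{-1}U$, so we may fix one. The counts $Z_1,Z_2$ then have means $|U|+o(r^d)$ and $|V|+o(r^d)$. Choose $a_0=a_0(\delta)>0$ so small that $\pr(Z_1>\delta r^d)\le e^{-2\kappa r^d}$ whenever $|U|\le a_0r^d$, which is possible by Chernoff's bound. If $|U|>a_0r^d$, then \eqref{e:hell} and \eqref{e:BM} give
\[
\pr(Z_1>Z_2)\le\exp\Big(-r^d\Big[\big(a_0^{1/d}+\kappa^{1/d}(1-\varepsilon\sqrt d)\big)^{d/2}-a_0^{1/2}\Big]^2+o(r^d)\Big).
\]
Since $d\ge3$, this is at most $e^{-(\kappa+c)r^d}$ when $\varepsilon$ is small enough.
\end{proof}

\begin{lemma}\label{l:ginibre}
If $\mu$ is the Ginibre process and $\nu=\Z^2$, then for large $r$
\[
\pr\big(\Ob_1(r,K)\big)\le\exp\big(-\tfrac14\pi^2r^4-cr^3\big).
\]
\end{lemma}

\begin{proof}
There are at most $e^{Cr^2}$ non-empty sets $S\subset\Z^2\cap B(0,Kr+1)$. Fix one and put $d_S=\dist(\cdot,S)$. For $0<\rho\le r$ let
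\[
g=\pi(\rho^2-d_S^2)_+,\qquad\text{so that}\qquad\frac1{8\pi}\int|\nabla g|^2=\frac\pi2\int_{S^\rho}d_S^2 .
\]
For $p\in S$ and a direction $\vartheta$, let $\lambda=\lambda(p,\vartheta)\in(0,\infty]$ be the length of the ray from $p$ in that direction inside the Voronoi cell of $p$ with respect to $S$. Write $\md\Theta$ for counting measure in $p$ times angular measure in $\vartheta$. Polar coordinates in each cell give
\begin{equation}\label{e:polar}
\int_{S^\rho}f(d_S)=\int\Big(\int_0^{\lambda\wedge\rho}f(u)\,u\,\md u\Big)\md\Theta .
\end{equation}
Moreover $\Theta(\lambda=\infty)\ge2\pi$, because the ray from a point of $S$ that is extremal in direction $\vartheta$ never leaves its cell.

\underline{Obstructions made of lattice points.} Suppose that $\#S\ge2$ and take $\rho=r$. If $S$ is an obstruction, then $\mu(g)\le\pi r^2\#S$. By \eqref{e:subG} applied to $-g$, this has probability at most $e^{-\pi J}$, where
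\[
J=\int_{S^r}\Big(r^2-\frac32d_S^2\Big)-r^2\#S=\int G(\lambda\wedge r)\,\md\Theta-r^2\#S,\qquad G(u)=\frac{r^2u^2}2-\frac{3u^4}8 .
\]
For $r\ge2$ the function $G(u)-\frac12(r^2-\frac34)(u\wedge1)^2$ is non-negative on $[0,r]$, and at $u=r$ it is at least $\frac18r^4-\frac12r^2$. Also $\int\frac12(\lambda\wedge1)^2\md\Theta=|S^1|\ge\#S$. Hence
\[
J\ge\Big(\frac{r^4}8-\frac{r^2}2\Big)\Theta(\lambda\ge r)-\frac34\#S .
\]
Now $r\,\Theta(\lambda\ge r)$ is the perimeter of $S^r$. Since $S$ contains two points at distance at least $1$, we have $|S^r|\ge\pi r^2+r$. The isoperimetric inequality gives $\Theta(\lambda\ge r)\ge2\pi+c/r$. As $\#S\le Cr^2$, we conclude that $\pi J\ge\frac14\pi^2r^4+cr^3$.

\underline{Obstructions made of points of $\mu$.} Round the points of such an obstruction $S'$ to their nearest lattice points, and suppose that the result is $S$. The unit squares centred at $\Z^2\cap(S')^r$ cover $S^{r-2}$, so $\#S'>|S^{r-2}|$. Take $\rho^2=2r^2/3$. Then $\mu(g)\ge\pi(\rho^2-1)|S^{r-2}|$. By \eqref{e:subG} this has probability at most $e^{-\pi J'}$, where
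\[
J'=\rho^2\big(|S^{r-2}|-|S^\rho|\big)+\frac12\int_{S^\rho}d_S^2-|S^{r-2}| .
\]
Keeping only the infinite rays in \eqref{e:polar}, we get
\[
J'\ge\pi\rho^2\big((r-2)^2-\rho^2\big)+\frac\pi4\rho^4-Cr^2\ge\frac\pi3r^4-Cr^3 .
\]
Summing both estimates over $S$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t:finite}}\label{s:pfinite}

Extend the samples to configurations $\nu,\mu$ in $\R^d$, periodically in the toric case and by reflection in the faces in the Euclidean case. A bijection $\nu\to\mu$ with all lengths at most $R$ implies $M_n\le R$. Indeed, the projection to the torus or the cube is $1$-Lipschitz, so Hall's condition for the samples follows by counting points in large balls.

Let $r\asymp(\ln n)^{1/d}$. We first check that Lemma \ref{l:sparse} holds for the extended samples, with $\alpha=d$, around any centre and uniformly in $n$. Its proof uses \eqref{e:qbad} only for $q=1$, or for test functions supported in a ball of radius $O(r)$. For $s\le L$ the statistic is a sum of $n$ independent bounded terms with total variance at most $Cqs^d$, and Bernstein's inequality applies. For $s>L$, Poisson summation shows that each sample point contributes $n^{-1}\big(\int g_i+O((L/s)^{d+1})\big)$ to the normalised statistic. Hoeffding's inequality then gives the bound $2e^{-c\delta^2s^d}$.

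Take $m=2\kappa$ and a union bound over $O(n)$ centres in a period. If $ne^{-2\kappa r^d}\to0$, then for suitable $A$ and $N$, with probability tending to $1$, \eqref{e:G} holds around every site of $\Z^d$. Proposition \ref{p:repair} then matches $\nu$ to $\mu$ by preferred pairs and pairs of length at most $r$, unless some ball of radius $K'r$ contains an $r$-obstruction with more than $j$ points. Here $K'$ is a constant.

\medskip
(1) Let $\kappa r^d=\ln n+x$ and $j=1$. Apply Lemma \ref{l:poisson} to $O(n/r^d)$ balls of radius $2K'r$. The probability of such an obstruction is at most $Cnr^{-d(d-2)}e^{-\kappa r^d}$, which tends to $0$. So with probability tending to $1$,
\begin{equation}\label{e:sandwich}
R_n\le M_n\le\max(R_n,r).
\end{equation}

Let $Z$ be the number of sample points with no point of the other sample within distance $r$. Tuples with mutual distances greater than $2r$ contribute $(ae^{-x})^q+o(1)$ to the $q$-th factorial moment of $Z$. For any tuple, with parts $S_1,S_2$ in the two colours, the probability of being counted is at most $C\exp(-|S_1^r|-|S_2^r|)$. This bound factorises over the clusters obtained by linking points at distance at most $2r$. A singleton contributes $O(1)$. A cluster with both colours contributes $O(nr^{dq}e^{-2\kappa r^d})=o(1)$. A one-coloured cluster with several points contributes $O(r^{-d(d-1)})=o(1)$, by \eqref{e:twoballs}.

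Hence $Z$ converges in law to a Poisson variable with mean $ae^{-x}$, and $\pr(R_n\le r)\to\exp(-ae^{-x})$. With \eqref{e:sandwich} this gives the limit law of $M_n$. It also gives $\limsup\pr(M_n\ne R_n)\le\exp(-ae^{-x})$, and we let $x\to-\infty$.

\medskip
(2) Let $\kappa r^d=\chi\,2^{d-1}d^{-1}\ln n$, first with $\chi>1$, and take $j=0$. Up to a symmetry of the extension, every ball of radius $K'r$ lies in a box $J_1\times\dots\times J_d$ of the following kind. Each $J_l$ has length $O(r)$, and is either symmetric about $0$ or contained in $[r,L-r]$. We need $O(n^{1-i/d})$ boxes with $i$ symmetric factors.

On the subsets $S$ of $\nu$ in such a box, the function $\#S-\mu(S^r)$ is supermodular. The union of its maximisers is therefore a maximiser, and it is invariant under the $i$ reflections. The same holds with the colours exchanged, so we need only consider symmetric obstructions. Define $U$, $V$ and $r'$ as in the proof of Lemma \ref{l:poisson}. The cube contains a fraction $2^{-i}$ of the volume and of the points of each of $U$ and $V$. By \eqref{e:hell} and \eqref{e:BM}, the box contains an obstruction with probability at most $\exp(-2^{-i}\kappa r'^d+o(r^d))$. Since $2^i(1-i/d)\le2^{d-1}/d$ for $0\le i\le d$, the sum over all boxes tends to $0$ when $\varepsilon$ is small. Thus $\pr(M_n\le r)\to1$.

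Now let $\chi<1$, and choose $\varepsilon>0$ with $\chi(1+\varepsilon)^d<1$. Place $q\asymp L/r$ disjoint balls of radius $(1+\varepsilon)r$ with centres on an edge of the cube, away from the corners. Each meets the cube in volume $v=\chi(1+\varepsilon)^dd^{-1}\ln n$, so $q(1-v/n)^n\to\infty$. The events that these balls miss the $Y_i$ are pairwise negatively correlated. By Chebyshev's inequality, one of them occurs with probability tending to $1$. Independently, the first such ball has some $X_i$ within $\varepsilon r$ of its centre with probability tending to $1$. Then $M_n>r$. \qed

\subsection{Proofs of Theorems \ref{t:exact}, \ref{t:two} and \ref{t:general}}\label{s:pmain}

It suffices to consider large $r$.

\begin{proof}[Proof of Theorem \ref{t:exact}]
Apply Corollary \ref{c:reduction} with $j=1$ and with $m$ so large that $e^{-mr^\alpha}\le h(r)^2$. A preferred pair longer than $r>\sqrt d$ joins a lattice point to its nearest point of $\mu$. Such pairs have intensity at most $h(r)$. Therefore
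\[
\pr(X>r)\le h(r)+\pr\big(\Ob_1(r,K')\big)+h(r)^2 .
\]
The middle term is at most $e^{-cr^{\alpha-1}}h(r)$. This is Lemma \ref{l:poisson}(1) in the Poisson case, and follows from Lemma \ref{l:ginibre} and \eqref{e:ginhole} in the Ginibre case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Here $h(r)=e^{-\kappa r^d}$. Apply Corollary \ref{c:reduction} with $j=2$ and $m=2\kappa$. By Lemma \ref{l:poisson}(2), the non-preferred pairs longer than $r$ have intensity at most $Cr^{d-2d(d-2)}h(r)\le Cr^{-d(d-2)}h(r)$. The nearest neighbour pairs longer than $r$ have intensity at most $2h(r)$.

Every other preferred pair longer than $r$ comes from two points $p,p'$ that have the same nearest point and satisfy $d_2(p')\ge d_2(p)>r$. Then $\{p,p'\}$ is an $r$-obstruction. Those with $|p-p'|\le4r$ have intensity at most $Cr^{-d(d-2)}h(r)$, by \eqref{e:ksets} with $k=2$. For the others we use $d_2(p')\ge|p-p'|/2$. By the Mecke formula their intensity is at most
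\[
2\int_{|x|>4r}\big(1+\kappa|x/2|^d\big)e^{-\kappa|x/2|^d}\,\md x\le h(r)^2 .
\]
This proves the upper bound.

Now consider any invariant matching. The points with no point of the other colour within distance $r$ have intensity $2h(r)$, and each belongs to a pair longer than $r$. Pairs of length at most $2r$ that join two such points have intensity at most $Cr^dh(r)^2$. Hence
\[
2h(r)\le\pr(X>r)+\pr(X>2r)+Cr^dh(r)^2 .
\]
If $\pr(X>r)/h(r)$ is bounded, the last two terms are $o(h(r))$. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Apply Corollary \ref{c:reduction} with $j=0$, so that no pair is preferred. This gives (1). On $\Ob_0(r,K')$, every matching has a pair longer than $r$ with an endpoint in $B(0,K'r)$. For an invariant matching with typical distance $X'$, the expected number of such pairs is at most $Cr^d\pr(X'>r)$. This bounds $\pr(\Ob_0(r,K'))$ and proves (2). The last assertion follows from \eqref{e:trivial} applied to $X'$.
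\end{proof}

\end{document}
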